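\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\oE}{\overline{E}}
\newcommand{\wE}{\widetilde{E}}
\newcommand{\cech}{\check{\partial}}
\newcommand{\ods}{\Omega_{\mathrm{DRS}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\MC}{MC}

\title{Deformations of gerbes and curved algebras}
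\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bressler, Gorokhovsky, Nest and Tsygan classified the deformations of a gerbe
on a smooth or complex manifold by Maurer--Cartan elements of the Hochschild
complex twisted by the class of the gerbe. We give a short proof which treats
De Rham--Sullivan forms, Dolbeault forms and jets at once. Deformations and
Maurer--Cartan elements turn out to be two normal forms of one object, a stack
of curved algebras. The first normal form comes from the Poincar\'e lemma, and
the second from a partition of unity.
\end{abstract}

\maketitle

\section{Introduction}

Deformation quantization \cite{BFFLS} studies associative deformations of the
product of functions. On a complex manifold, local deformations often glue only
up to inner automorphisms, and the natural global object is a stack
\cite{Ka}, \cite{K2}. Once stacks are allowed, the object being deformed may be
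any gerbe. The main theorem of \cite{BGNT1} states that the deformations of a
gerbe on $M$ are controlled by the differential graded Lie algebra (DGLA) of
Hochschild cochains, twisted by the class of the gerbe in $H^2(M,\cO/\C)$. This
extends Gerstenhaber's description of deformations of an algebra \cite{Ge}, and
it underlies the formality theorem for gerbes \cite{BGNT4}.

The proof in \cite{BGNT1} first shows that descent data for Deligne
two-groupoids are invariant under quasi-isomorphisms of cosimplicial DGLAs. It
then encodes a stack by twisted matrix algebras on the subdivided nerve of a
cover, untwists the matrices, and removes them by Morita invariance of
Hochschild cohomology. The later proofs, for smooth manifolds \cite{BGNT2} and
for \'etale groupoids \cite{BGNT3}, use jets, and they too pass through
cosimplicial DGLAs and matrix algebras. For descent theorems and their
application to the trivial gerbe, see \cite{H}, \cite{CH}, \cite{Y}, \cite{Ba}.

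In this paper we prove the theorem directly (Theorem \ref{thm:main}), in all
three of the versions given in \cite{BGNT1}. The proof uses no cosimplicial
DGLAs, matrix algebras or subdivisions, and no theorem on descent or on
invariance under quasi-isomorphisms. It starts from the fact that an untwisted
Maurer--Cartan element is a curved algebra. We adjoin to this algebra an odd
element $D$ whose square is the curvature. Gauge equivalences become ordinary
isomorphisms of algebras, so we can form stacks of these algebras in the usual
way. There are then three steps.

1) Deformations of the gerbe are the stacks in which $D$ is globally defined
and has square zero. The Poincar\'e lemma brings every stack with the same
reduction to this form (Proposition \ref{prop:flat}).

2) Twisted Maurer--Cartan elements are the stacks whose gluing data are not
deformed at all. A partition of unity brings every stack with the same
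reduction to this form (Proposition \ref{prop:strict}).

3) The reductions in 1) and 2) differ by conjugation with explicit units
(subsection \ref{ss:end}).

Several ingredients are taken from earlier work. Curved algebras and their
morphisms are due to Positselski \cite{P1}. Adjoining $D$ is a known device;
see \cite{C}, \cite{P2}. Maurer--Cartan elements are read as curved algebras
in the symplectic part of \cite{BGNT1}, following Fedosov \cite{Fe}, and the
operators $\exp(\iota_\beta)$ are used in \cite{BGNT1}, \cite{BGNT2}. The
induction in step 1) is of the kind used in \cite{GM}. The induction in
step 2) follows the treatment of acyclic cosimplicial DGLAs by Calaque and
Halbout \cite[Section 2]{CH}. Our contribution is to place both sides of the
theorem in one class of stacks, where the twist is a single conjugation.

Section \ref{s:stacks} fixes the definitions, and section \ref{s:complex}
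states the theorem. We introduce curved stacks in section \ref{s:curved} and
prove the theorem in section \ref{s:proof}. Section \ref{s:general}, which is
not needed for this, gives a short proof of the result on arbitrary stacks from
which the theorem is deduced in \cite{BGNT1}.

\section{Stacks and their deformations}\label{s:stacks}

\subsection{Stacks}
Let $M$ be a $C^\infty$ or complex manifold, and let $\cO$ be its sheaf of
complex-valued smooth, resp.\ holomorphic, functions. As in \cite{BGNT1}, a
\emph{stack} on an open cover $\fU=\{U_i\}$ consists of sheaves of algebras
$\cA_i$ on $U_i$, isomorphisms $G_{ij}:\cA_j\to\cA_i$ on $U_{ij}=U_i\cap U_j$,
and units $c_{ijk}\in\cA_i(U_{ijk})$, such that
\begin{equation}\label{eq:stack}
G_{ij}G_{jk}=\Ad(c_{ijk})G_{ik},\qquad
c_{ijk}c_{ikl}=G_{ij}(c_{jkl})c_{ijl}.
\end{equation}
An \emph{isomorphism} $(H,b)$ onto a stack $(\cA'_i,G'_{ij},c'_{ijk})$ consists
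of isomorphisms $H_i:\cA_i\to\cA_i'$ and units $b_{ij}\in\cA_i(U_{ij})$ with
\begin{equation}\label{eq:iso}
G'_{ij}=H_i\Ad(b_{ij})G_{ij}H_j^{-1},\qquad
c'_{ijk}=H_i\bigl(b_{ij}G_{ij}(b_{jk})c_{ijk}b_{ik}^{-1}\bigr).
\end{equation}
Isomorphisms compose by $(H',b')(H,b)=(H'H,\,H^{-1}(b')b)$. The same
definitions make sense for presheaves.

We use two facts, both checked by substitution. First, for any $H_i$ and
$b_{ij}$ the formulas \eqref{eq:iso} define a new stack; we say that it is
obtained by \emph{applying} $(H,b)$. Second, for any units $w_i\in\cA_i(U_i)$,
the pair
\begin{equation}\label{eq:two}
\bigl(H_i\Ad(w_i),\ w_i^{-1}b_{ij}G_{ij}(w_j)\bigr)
\end{equation}
is an isomorphism between the same two stacks as $(H,b)$.

Stacks on different covers are compared on a common refinement, and two
refinement maps produce canonically isomorphic stacks. As in \v Cech
cohomology, it is therefore enough to use covers indexed by the points
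$i\in M$, with $i\in U_i$. They form a directed set under shrinking, and all
limits over covers are taken over this set.

\subsection{Deformations of a gerbe}\label{ss:def}
A \emph{gerbe} is a stack with $\cA_i=\cO$ and $G_{ij}=1$, that is, a cocycle
$c^0_{ijk}\in\cO^*(U_{ijk})$. Fix a gerbe, and fix a local Artinian
$\C$-algebra $\fa$ with maximal ideal $\fm$.

\begin{definition}
A \emph{deformation} of $c^0$ is a stack of $\fa$-algebras
$\cA_i=(\cO\otimes\fa,\star_i)$ which reduces to $c^0$ modulo $\fm$, with
$\star_i$ bidifferential and $G_{ij}$ differential. An isomorphism of
deformations is a pair $(H,b)$ of $\fa$-linear differential operators and units
which reduces to $(1,1)$. We write $\Def(c^0)$ for the set of isomorphism
classes, in the limit over covers.
\end{definition}

In the complex case all operators are holomorphic. Dividing by the unit of
$\star_i$ is a differential operator congruent to $1$, so we may and will assume
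that this unit is the function $1$. Let $C^q$ be the sheaf of
\emph{normalized} cochains: $q$-differential operators on $\cO$ which vanish
when one argument is constant. Thus $C^0=\cO$, the deformed part of $\star_i$
lies in $C^2\otimes\fm$, and $G_{ij},H_i\in1+C^1\otimes\fm$.

For a DGLA $(\mathfrak g,\mathsf d)$, a \emph{Maurer--Cartan element} is
$\lambda\in\mathfrak g^1\otimes\fm$ with
$\mathsf d\lambda+\frac12[\lambda,\lambda]=0$. The gauge group
$\exp(\mathfrak g^0\otimes\fm)$ acts on these elements by
$\mathsf d+\lambda\mapsto e^{\ad X}(\mathsf d+\lambda)$. We denote the set of
orbits by $\MC(\mathfrak g)$.

\section{The twisted Hochschild complex}\label{s:complex}

\subsection{Three resolutions}
In each of the following cases we define a presheaf of graded commutative DG
algebras $(E,d)$ containing $\cO$, a complex $\oE$ with a map $E\to\oE$, and
complexes $L^{\bullet,q}$. They resolve $\cO$, $\cO/\C$ and $C^q$ respectively.
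We write $\mathsf A$ for smooth forms.

(a) \emph{De Rham--Sullivan forms.} For a simplex $\sigma$ of the nerve of
$\fU$, put $U_\sigma=\bigcap_{i\in\sigma}U_i$. Let $\Omega[\Delta_\sigma]$ be
the algebra of polynomial forms in the barycentric coordinates $t_i$,
$i\in\sigma$. For a sheaf $\mathcal F$, a section of $\ods(\fU,\mathcal F)$
over $V$ is a family
$x_\sigma\in\Omega[\Delta_\sigma]\otimes\mathcal F(U_\sigma\cap V)$ such that
$x_\tau|_{\Delta_\sigma}=x_\sigma|_{U_\tau\cap V}$ for $\sigma\subset\tau$. Put
\[
E=\ods(\fU,\cO),\quad \oE=\ods(\fU,\cO/\C),\quad L^{\bullet,q}=\ods(\fU,C^q).
\]
In this case $E$, $\oE$ and $L$ are always formed with the cover in use.

(b) \emph{Dolbeault forms}, for $M$ complex. Here $d=\bar\partial$ and
\[
E=\mathsf A^{0,\bullet},\quad \oE=\mathsf A^{0,\bullet}/\ker\partial,\quad
L^{\bullet,q}=\mathsf A^{0,\bullet}(C^q).
\]

(c) \emph{Jets.} Let $J$ be the bundle of jets of sections of $\cO$, and let
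$C^q(J)$ be the bundle of jets of sections of $C^q$. Here $d$ is the canonical
flat connection and
\[
E=\mathsf A^\bullet(J),\quad \oE=\mathsf A^\bullet(J/\C),\quad
L^{\bullet,q}=\mathsf A^\bullet(C^q(J)).
\]

In each case the (holomorphic) coordinate vector fields act on $E$ by
derivations commuting with $d$; in case (c) they act along the fibres of $J$.
The space $L^{p,q}$ consists of the normalized $q$-differential operators with
coefficients in $E^p$, and $d$ acts on the coefficients. In particular
$L^{p,0}=E^p$. The kernel of $E\to\oE$ consists of the elements killed by the
coordinate vector fields. We call them \emph{scalars}. Cochains are multilinear
over scalars and vanish when an argument is a scalar.

\begin{lemma}\label{lem:exact}
{\rm (P)} The kernel of $d$ on $L^{0,q}$ is $C^q$. A family of closed elements
of the spaces $L^{p,q}(U_i)$, $p>0$, or of the spaces $E^1(U_{ij})$, becomes
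exact after the cover is shrunk.

{\rm (U)} The augmented \v Cech complex
\[
0\to L^{p,q}(M)\to\prod L^{p,q}(U_i)\xrightarrow{\ \cech\ }
\prod L^{p,q}(U_{ij})\xrightarrow{\ \cech\ }\cdots
\]
is exact.
\end{lemma}

\begin{proof}
(P) In cases (b) and (c), $E$ is a fine resolution of $\cO$, by the Dolbeault
lemma and the formal Poincar\'e lemma. Near the point $i$ an operator has
finitely many coefficients, which gives the statements about $L^{p,q}$. If the
$U_i$ are coordinate balls, then $H^1(U_{ij},\cO)=0$; in the complex case this
holds because $U_{ij}$ is Stein. This gives the statement about $E^1$.

In case (a), let $V\subset U_k$. Since $U_\sigma\cap V=U_{\sigma\cup k}\cap V$,
a section over $V$ is the same as a compatible family on the simplices
containing $k$. The radial homotopy towards the vertex $k$ preserves polynomial
forms and commutes with restriction to such simplices. It contracts
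$L^{\bullet,q}(V)$ onto $C^q(V)$.

(U) In cases (b) and (c), let $\rho_k$ be a smooth partition of unity
subordinate to $\fU$. In case (a) put $\rho_k=t_k$. Multiplying coefficients by
$\rho_k$ and extending by zero turns a section over $U_k\cap V$ into a section
over $V$; in case (a), it is zero on the simplices not containing $k$. Then
$(Kx)_{i_1\dots i_r}=\sum_k\rho_k\,x_{ki_1\dots i_r}$ satisfies
$\cech K+K\cech=1$.
\end{proof}

\subsection{The twist}
Regard cochains as multilinear operators on $E[1]$, with the Koszul sign rule.
The Gerstenhaber bracket makes $L=\bigoplus L^{p,q}$ a graded Lie algebra, with
$L^{p,q}$ in degree $p+q-1$. The differential $d$ of $L$ is the bracket with
the operator $d$ on $E$. The Hochschild differential $\delta$ is the bracket
with $\mu_0(a,b)=(-1)^{|a|}ab$.

For $e\in E$, the derivation $\iota_e=[e,\cdot\,]$ of $L$ inserts $e$ into a
cochain. It vanishes for scalar $e$, so it is defined for $e\in\oE$. The Jacobi
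identity and the commutativity of $E$ give
\begin{equation}\label{eq:iota}
[d,\iota_e]=\iota_{de},\qquad[\delta,\iota_e]=0,\qquad[\iota_e,\iota_{e'}]=0.
\end{equation}
Hence every closed $R\in\oE{}^2(M)$ defines a DGLA
\[
L_R=\bigl(L(M),\ d+\delta+\iota_R\bigr).
\]
In case (a) it is understood in the limit over covers.

The gerbe defines the class of $\log c^0$ in $H^2(M,\cO/\C)$. To say that $R$
\emph{represents} this class means that, on a sufficiently fine cover, there
are $\beta_i\in\oE{}^1(U_i)$ and $f_{ij}\in E^0(U_{ij})$ with
\begin{equation}\label{eq:zigzag}
R=d\beta_i,\qquad \beta_j-\beta_i=df_{ij},\qquad
f_{ij}+f_{jk}-f_{ik}=\log c^0_{ijk}\qquad\text{in }\oE.
\end{equation}
In cases (b) and (c) this is the usual \v Cech--De Rham description of the
class of $R$, with $f_{ij}$ lifted to $E^0$ on a refinement. In case (a),
choose logarithms and put $f=K\log c^0$ and $\beta=K(df)$, with $K$ as in the
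proof of (U). Then the $d\beta_i$ glue to one representative. Any other differs
from it, on a finer cover, by the differential of a global form, which we add
to every $\beta_i$.

\begin{thm}[Theorems 7.1.2, 7.1.3, 7.2.1 of \cite{BGNT1}]\label{thm:main}
Let $c^0$ be a gerbe on $M$. In any of the cases {\rm (a), (b), (c)}, let $R$
represent its class in $H^2(M,\cO/\C)$. Then there is a bijection
\[
\Def(c^0)\cong\MC(L_R).
\]
\end{thm}

\begin{remark}
The sign convention for $R$ does not matter. Indeed, passing to opposite
algebras and inverting $c_{ijk}$ identifies $\Def(c^0)$ with
$\Def((c^0)^{-1})$.
\end{remark}

\begin{remark}
In cases (a) and (c) a representative $R$ always exists. In case (b) its
existence is a hypothesis, here as in \cite{BGNT1}. If it exists, then the
$(1,2)$-form $\partial R$ represents, up to sign, the image in $H^3(M,\C)$ of
the class of the gerbe in $H^3(M,2\pi\sqrt{-1}\,\mathbb Z)$. On a compact
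K\"ahler manifold this image must then vanish, which fails for some gerbes on
a two-dimensional complex torus.
\end{remark}

We fix $\beta_i$ and $f_{ij}$ as in \eqref{eq:zigzag}. The plan of the proof is
to define two sets $X_{\mathrm I}$ and $X_{\mathrm{II}}$ of classes of curved
stacks and to establish bijections
\[
\Def(c^0)\xrightarrow{\ \sim\ }X_{\mathrm I}\xrightarrow{\ \sim\ }
X_{\mathrm{II}}\xleftarrow{\ \sim\ }\MC(L_R).
\]

\section{Curved stacks}\label{s:curved}

\subsection{The algebra of a Maurer--Cartan element}
We shall need exponentials of elements of $E^0$. In cases (b) and (c) they lie
in $E$, and we put $\wE=E$. In case (a) they are not polynomial in $t$, and we
define $\wE\supset E$ in the same way as $E$, but with coefficients smooth on
$\Delta_\sigma\times U_\sigma$ (and holomorphic along $U_\sigma$ if $M$ is
complex). Cochains still have coefficients in $E$, and they act on $\wE$.

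Let $\lambda$ be a Maurer--Cartan element of the \emph{untwisted} DGLA
$(L(V),d+\delta)$. Write $\lambda=\mu+\alpha-\Phi$, with components in
$L^{0,2}\otimes\fm$, $L^{1,1}\otimes\fm$ and $E^2\otimes\fm$, and put
\[
a\star b=ab+(-1)^{|a|}\mu(a,b),\qquad \nabla=d+\alpha,\qquad
Q_\lambda=\mu_0+d+\lambda .
\]
The Maurer--Cartan equation is $[Q_\lambda,Q_\lambda]=0$. Its components with
three, two, one and zero arguments say that $\star$ is associative, that
$\nabla$ is a derivation of $\star$, and that
\begin{equation}\label{eq:curved}
\nabla^2=[\Phi,\cdot\,]_\star,\qquad\nabla\Phi=0.
\end{equation}

Let $\cB_\lambda$ be the presheaf of graded algebras obtained from
$(\wE\otimes\fa,\star)$ by adjoining an element $D$ of degree one, subject to
\[
Da-(-1)^{|a|}aD=\nabla a,\qquad D^2=\Phi .
\]
The first relation defines a skew polynomial ring, in which $D^2-\Phi$ is
central by \eqref{eq:curved}. So $\cB_\lambda$ is free over $\wE\otimes\fa$,
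with basis $1,D$.

\begin{definition}
An isomorphism $\cB_\lambda\to\cB_{\lambda'}$ is \emph{admissible} if it has
the form
\[
(g,\theta):\quad a\mapsto g(a),\qquad D\mapsto D+\theta,
\]
where $g\in1+L^{0,1}\otimes\fm$, and $\theta\in E^1\otimes\fa$ is closed modulo
$\fm$. It is \emph{small} if $\theta\in E^1\otimes\fm$.
\end{definition}

Such isomorphisms fix scalars and compose by
$(g,\theta)(g',\theta')=(gg',\theta+g\theta')$.

\begin{lemma}\label{lem:gauge}
The pair $(e^X,\theta)$ is an isomorphism $\cB_\lambda\to\cB_{\lambda'}$ if and
only if $Q_{\lambda'}=e^{-\ad\theta}e^{\ad X}Q_\lambda$. The map
$(e^X,\theta)\mapsto e^{-\theta}e^X$ is multiplicative. In particular, small
isomorphisms are exactly gauge equivalences.
\end{lemma}

\begin{proof}
The operator $e^{\ad X}$ transports $\star$, $\nabla$ and $\Phi$ by $e^X$.
Inserting $\theta$ into $Q_\lambda$ gives
\[
[\theta,Q_\lambda]=[\theta,\cdot\,]_\star-\nabla\theta,\qquad
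\tfrac12[\theta,[\theta,Q_\lambda]]=-\theta\star\theta,
\]
and the higher brackets vanish. So $e^{\ad\theta}$ preserves $\star$, and it
replaces $\nabla$ by $\nabla+[\theta,\cdot\,]_\star$ and $\Phi$ by
$\Phi+\nabla\theta+\theta\star\theta$. These are the commutator with $D+\theta$
and the square of $D+\theta$. This proves the first statement. The second
follows from $[X,\theta]=X(\theta)$ and $[\theta,\theta']=0$. Finally, the
degree zero part of $L$ is $L^{0,1}\oplus E^1$.
\end{proof}

Call a unit of $\cB_\lambda$ \emph{admissible} if it lies in
$u_0\cdot(1+E^0\otimes\fm)$, where $u_0=ve^f$ with $v\in\cO^*$ and $f\in E^0$.
All derivatives of $u_0$ lie in $u_0E$. By the Leibniz rule, admissible units
therefore form a group under $\star$, which admissible isomorphisms preserve.
For the same reason, conjugation by an admissible unit $u$ has coefficients in
$E$, and it is the admissible automorphism
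\begin{equation}\label{eq:inner}
\Ad(u)=\bigl(u\star(\cdot)\star u^{-1},\ u\star\nabla(u^{-1})\bigr).
\end{equation}

\subsection{Two types of curved stacks}
Put
\[
T_{ij}=(1,df_{ij}),\qquad s_{ijk}=c^0_{ijk}\exp(f_{ik}-f_{ij}-f_{jk}).
\]
By \eqref{eq:zigzag}, $s$ is killed by the coordinate vector fields. So it
commutes with $\wE\otimes\fa$ and is fixed by all admissible isomorphisms. It
is a multiplicative cocycle, and
$\Ad(s_{ijk})=(1,\,df_{ij}+df_{jk}-df_{ik})$. Thus $(T,s)$ satisfies
\eqref{eq:stack}.

\begin{definition}
A \emph{curved stack} is a stack $(\cB_{\lambda_i},G_{ij},c_{ijk})$ with
admissible $G_{ij}$ and $c_{ijk}$. It has \emph{type} I if $(G,c)$ reduces to
$(1,c^0)$ modulo $\fm$, and \emph{type} II if $(G,c)$ reduces to $(T,s)$. An
isomorphism $(H,b)$ is \emph{small} if the $H_i$ are small and
$b_{ij}\in1+E^0\otimes\fm$. We denote by $X_{\mathrm I}$ and $X_{\mathrm{II}}$
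the sets of curved stacks of each type up to small isomorphism, in the limit
over covers.
\end{definition}

\section{Deformations of a gerbe as normal forms}\label{s:proof}

The inductions below run over $n\ge1$ and terminate because $\fm$ is nilpotent.
In them, $\equiv$ means equality modulo $\fm^{n+1}$. Lemma \ref{lem:exact} is
applied with coefficients in the finite-dimensional space $\fm^n/\fm^{n+1}$,
and primitives are chosen with coefficients in $\fm^n$.

\subsection{First normal form: flattening}
Call $\lambda$ \emph{flat} if $\alpha=0$ and $\Phi=0$. In that case the Leibniz
rule says $d\mu=0$, so by (P) a flat $\lambda$ is the same as a star product on
$\cO\otimes\fa$. An admissible isomorphism between flat algebras which fixes
$D$ commutes with $d$, so it lies in $1+C^1\otimes\fm$. An element of
$E^0\otimes\fa$ commutes with $D$ exactly when it lies in $\cO\otimes\fa$.

It follows that \emph{deformations of $c^0$ are the curved stacks of type} I
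\emph{with flat $\lambda_i$ and $G_{ij}(D)=D$, and their isomorphisms are the
small isomorphisms with $H_i(D)=D$.} No condition on $c_{ijk}$ or $b_{ij}$ is
needed, since they commute with $D$ by \eqref{eq:stack} and \eqref{eq:iso}.

\begin{lemma}\label{lem:local}
The following hold after shrinking the cover.

{\rm 1)} Maurer--Cartan elements given on the $U_i$ are gauge equivalent to
flat ones.

{\rm 2)} Suppose that on each $U_i$, or on each $U_{ij}$, we are given a flat
$\lambda$ and $\theta\in E^1\otimes\fm$ with $(D+\theta)^2=0$. Then $D+\theta$
is conjugate to $D$ by an element of $1+E^0\otimes\fm$.
\end{lemma}

\begin{proof}
1) Suppose that $\alpha$ and $\Phi$ vanish modulo $\fm^n$. Then
\eqref{eq:curved} gives $d\alpha\equiv0$ and $d\Phi\equiv0$. By (P),
$\alpha\equiv dX$ and $\Phi\equiv d\theta$. The gauge equivalence
$(e^X,\theta)$ replaces $\alpha$ and $\Phi$ by elements congruent to
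$\alpha-dX\equiv0$ and $\Phi-d\theta\equiv0$.

2) Suppose that $\theta$ vanishes modulo $\fm^n$. Since
$d\theta+\theta\star\theta=0$, we have $d\theta\equiv0$. By (P),
$\theta\equiv dy$. Then $\Ad(1+y)(D+\theta)\equiv D+\theta-dy\equiv D$.
\end{proof}

\begin{proposition}\label{prop:flat}
The map $\Def(c^0)\to X_{\mathrm I}$ is bijective.
\end{proposition}

\begin{proof}
Take a curved stack of type I. By part 1) of the lemma, applying some $(H,1)$
makes all $\lambda_i$ flat. Then $G_{ij}(D)$ has square zero, so by part 2)
there are $b_{ij}\in1+E^0\otimes\fm$ with $\Ad(b_{ij})G_{ij}(D)=D$. Applying
$(1,b)$ gives a deformation. This proves surjectivity.

Let $(H,b)$ be a small isomorphism between two deformations. Then $H_i^{-1}(D)$
has square zero, so it equals $\Ad(w_i)(D)$ for some $w_i\in1+E^0\otimes\fm$.
The isomorphism \eqref{eq:two} fixes $D$, so it is an isomorphism of
deformations. This proves injectivity.
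\end{proof}

\subsection{Second normal form: gluing}
Call a curved stack \emph{strict} if $G_{ij}=T_{ij}$ and $c_{ijk}=s_{ijk}$
exactly. Call a small isomorphism \emph{strict} if $b=1$.

\begin{lemma}\label{lem:strict}
Strict stacks and strict isomorphisms are the same as Maurer--Cartan elements
of $L_R$ and their gauge equivalences.
\end{lemma}

\begin{proof}
By \eqref{eq:iota} and $R=d\beta_i$, the operator $\exp(\iota_{\beta_i})$ is an
isomorphism of DGLAs
\[
\bigl(L(U_i),\,d+\delta+\iota_R\bigr)\longrightarrow
\bigl(L(U_i),\,d+\delta\bigr).
\]
The series terminates because $\iota_{\beta_i}$ lowers the number of arguments.
By (U), an element $x\in L(M)$ is therefore the same as a family
$x_i=\exp(\iota_{\beta_i})x$ satisfying
\begin{equation}\label{eq:glue}
x_i=\exp(\iota_{\beta_i-\beta_j})x_j=e^{-\ad df_{ij}}x_j .
\end{equation}
The operator $e^{-\ad df_{ij}}$ fixes $\mu_0+d$, and it corresponds to $T_{ij}$
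in Lemma \ref{lem:gauge}. For Maurer--Cartan elements $\lambda_i$, condition
\eqref{eq:glue} thus says that $T_{ij}$ is an isomorphism
$\cB_{\lambda_j}\to\cB_{\lambda_i}$. For the logarithms of gauge equivalences
$H_i$, it says that $H_iT_{ij}=T_{ij}H_j$.
\end{proof}

\begin{proposition}\label{prop:strict}
The map $\MC(L_R)\to X_{\mathrm{II}}$ is bijective.
\end{proposition}

\begin{proof}
Take a curved stack of type II, and write
\[
c_{ijk}=s_{ijk}(1+y_{ijk}),\qquad G_{ij}=(1+Y_{ij},\ df_{ij}+\theta_{ij}).
\]
We remove $y$, $Y$ and $\theta$ in turn.

Suppose that $y$ vanishes modulo $\fm^n$. After cancelling $s$, the second
equation in \eqref{eq:stack} gives $\cech y\equiv0$. By (U),
$y\equiv-\cech z$. Applying $(1,1+z)$ replaces $y$ by an element congruent to
$y+\cech z\equiv0$. By induction we reach $c=s$. From now on we apply only
pairs $(H,1)$, which preserve this equality.

The first equation in \eqref{eq:stack} now gives
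$(1+Y_{ij})(1+Y_{jk})=1+Y_{ik}$. If $Y$ vanishes modulo $\fm^n$, then
$\cech Y\equiv0$, so $Y_{ij}\equiv X_j-X_i$ by (U). Applying $H_i=(1+X_i,0)$
makes $Y\equiv0$. By induction we reach $Y=0$.

The same equation now gives $\cech\theta=0$, so $\theta_{ij}=\theta_j-\theta_i$
by (U). Applying $H_i=(1,\theta_i)$ makes the stack strict. This proves
surjectivity.

Let $(H,b)$ be a small isomorphism between strict stacks. The products
$\star_i$ agree on overlaps, and \eqref{eq:iso} gives
$b_{ij}\star b_{jk}=b_{ik}$. If $b-1$ vanishes modulo $\fm^n$, then
$\cech(b-1)\equiv0$, so $b_{ij}\equiv1+v_i-v_j$ by (U). The modification
\eqref{eq:two} with $w_i=1+v_i$ makes $b\equiv1$. By induction we reach a
strict isomorphism. This proves injectivity.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{ss:end}
Regard $h_{ij}=e^{-f_{ij}}$ as an admissible unit of $\cB_{\lambda_i}$, and
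apply $(1,h)$ to a curved stack of type I. Modulo $\fm$ we have
\[
\Ad(h_{ij})(D)=D+df_{ij},\qquad h_{ij}h_{jk}c^0_{ijk}h_{ik}^{-1}=s_{ijk},
\]
so the result has type II. The inverse operation applies $(1,h^{-1})$, where
the inverse of $h_{ij}$ is taken in $\cB_{\lambda_i}$. Conjugating a small
isomorphism by $(1,h)$ or by its inverse gives an admissible isomorphism which
is the identity modulo $\fm$, hence a small one. Therefore
$X_{\mathrm I}\cong X_{\mathrm{II}}$. Together with Propositions
\ref{prop:flat} and \ref{prop:strict}, this proves the theorem. \qed

\begin{remark}
For smooth $M$, the theorem is stated in \cite{BGNT2} as an equivalence of
two-groupoids. The proof above gives this refinement for descent data, in all
three cases. Two-isomorphisms are the families $w_i\in1+E^0\otimes\fm$ in
\eqref{eq:two}. If $w$ connects two isomorphisms fixing $D$, then $dw_i=0$. If
it connects two strict isomorphisms, then $w_i=w_j$. So both normal forms are
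equivalences of two-groupoids. Moreover
$[Q_\lambda,y]=[y,\cdot\,]_\star+\nabla y$ for $y\in E^0\otimes\fm$, so by
\eqref{eq:inner} the automorphism $\Ad(\exp_\star y)$ is the gauge equivalence
$\exp[Q_\lambda,y]$. Hence strict stacks form the Deligne two-groupoid
\cite{G} of $L_R\otimes\fm$.
\end{remark}

\section{Deformations of an arbitrary stack}\label{s:general}

\subsection{}
In \cite{BGNT1}, Theorem \ref{thm:main} is deduced from a result on arbitrary
stacks. We have not used that result, but the radial homotopy of Lemma
\ref{lem:exact} also gives a short proof of it. Here, and only here, we use the
standard fact that a quasi-isomorphism of DGLAs in characteristic zero induces
a bijection on $\MC$; see \cite{GM}, \cite[Section 4]{K1}.

Let $(\cA_i,G_{ij},c_{ijk})$ be a stack of algebras over a field of
characteristic zero. Define its deformations as in subsection \ref{ss:def},
with arbitrary morphisms of sheaves in place of differential operators. Put
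$\cM_{ij}=\cA_ie_{ij}$ on $U_{ij}$, with the products
\begin{equation}\label{eq:matrix}
ae_{ij}\cdot a'e_{jk}=a\,G_{ij}(a')\,c_{ijk}\,e_{ik}.
\end{equation}
Let $\cH_{i_0\dots i_q}$ be the sheaf of multilinear maps
$\cM_{i_0i_1}\times\dots\times\cM_{i_{q-1}i_q}\to\cM_{i_0i_q}$, with
$\cH_i=\cM_{ii}$. The \emph{local cochains} of \cite{BGNT1} on a simplex
$\sigma$ form the spaces
$\prod_{i_0,\dots,i_q\in\sigma}\cH_{i_0\dots i_q}(U_\sigma)$. Compatible
families of polynomial forms on the $\Delta_\sigma$ with values in these spaces
form a DGLA $\mathfrak G(\fU)$, with differential $d+\delta$.

\begin{thm}[Theorem 6.2.2 of \cite{BGNT1}]
Isomorphism classes of deformations of the stack are in bijection with
$\MC(\varinjlim\mathfrak G(\fU))$.
\end{thm}

\begin{proof}
It suffices to treat a fixed cover. Let $\mathfrak g(\fU)$ be the Hochschild
DGLA with terms $\prod\cH_{i_0\dots i_q}(U_{i_0\dots i_q})$; complexes of this
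kind, and their relation to deformations, appear in \cite{L}. The
$(i_0,\dots,i_q)$-component of an element of $\mathfrak G(\fU)$ is a compatible
family on the simplices containing $i_0,\dots,i_q$. The radial homotopy towards
$i_0$ contracts these families onto $\cH_{i_0\dots i_q}(U_{i_0\dots i_q})$. So
the inclusion $\mathfrak g(\fU)\to\mathfrak G(\fU)$ is a quasi-isomorphism, and
we may work with $\mathfrak g(\fU)$.

A Maurer--Cartan element of $\mathfrak g(\fU)$ is an associative deformation of
the products \eqref{eq:matrix}. A deformation of the stack gives one by the
same formula. Conversely, given deformed products, $\cA_i'=\cM_{ii}\otimes\fa$
is a deformation of $\cA_i$, which we identify with $\cM_{ii}$ by
$a\mapsto ac_{iii}^{-1}e_{ii}$. Multiplication by $e_{ij}$ gives bijections
$\cA_i'\to\cM_{ij}\otimes\fa\leftarrow\cA_j'$, since it does so modulo $\fm$.
Hence the equations
\[
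e_{ij}a=G'_{ij}(a)e_{ij},\qquad e_{ij}e_{jk}=c'_{ijk}e_{ik}
\]
define $G'$ and $c'$, and associativity gives \eqref{eq:stack}. Writing
sections of $\cM_{ij}\otimes\fa$ as products $a\cdot e_{ij}$ recovers
\eqref{eq:matrix}, so the two constructions are inverse up to equivalence.

Finally, a gauge equivalence is a family of linear automorphisms of the
$\cM_{ij}\otimes\fa$, trivial modulo $\fm$, which intertwines the products. If
$H_i$ is its restriction to $\cA'_i$ and $b_{ij}e_{ij}$ is the preimage of
$e_{ij}$, then it is given by $ab_{ij}e_{ij}\mapsto H_i(a)e_{ij}$. A map of
this form intertwines the products exactly when \eqref{eq:iso} holds.
\end{proof}

\end{document}
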